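# Temporal connectivity of random geometric graphs with long edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give each edge of a soft random geometric graph on the $d$-dimensional torus a uniform time-stamp. Brandenberger, Donderwinkel, Kerriou, Lugosi and Mitchell proved that increasing paths join all pairs of vertices once the radius reaches order $n^{-1/(d+1)}$, provided the connection kernel satisfies a super-exponential decay bound. We remove this assumption. The order $n^{-1/(d+1)}$ is correct if and only if the kernel has an exponential moment. We find the threshold up to constants for stretched exponential kernels and for power laws $x^{-\alpha}$ with any $\alpha>0$, including the critical values $d$, $2d$ and $2d+1$. For $2d<\alpha<2d+1$ the threshold is not sharp. For an arbitrary non-increasing kernel, an explicit recursion locates the transition up to a factor $n^{o(1)}$.

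## 1. Introduction

In a *temporal graph* every edge carries a time-stamp, and a *temporal path* is a path along which the time-stamps increase. These are the routes available to a message or an infection in a network of timed contacts. A vertex from which temporal paths lead to all others is a *temporal source*. The graph is *temporally connected* when all its vertices are temporal sources.

Casteigts, Raskin, Renken and Zamaraev [7] proved that an Erdős–Rényi graph with independent uniform time-stamps becomes temporally connected at edge probability $3\log n/n$. Inhomogeneous models with logarithmic degrees are studied in [5, 6]. Brandenberger, Donderwinkel, Kerriou, Lugosi and Mitchell [4] found that geometry can delay temporal connectivity until the degrees are polynomial in $n$.

Their model is the following. Fix $d\ge2$ and a measurable kernel $K:[0,\infty)\to[0,1]$. Place $n$ independent uniform points on the unit torus $\mathbb T$ of dimension $d$, with Euclidean distance $\|\cdot\|$. Join each pair $u,v$ independently with probability $K(\|u-v\|/r_n)$, and give the edges independent uniform time-stamps in $[0,1]$. Call the result $\mathcal G_n$.

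We call $r_n^*$ a *threshold* if there are constants $c,C>0$ such that $\mathcal G_n$ is a.a.s. temporally disconnected for $r_n\le cr_n^*$ and a.a.s. temporally connected for $r_n\ge Cr_n^*$. The main theorem of [4] says that $n^{-1/(d+1)}$ is a threshold under two assumptions:

- **[A1]** $K\ge a$ on $[0,1]$ for some $a>0$.
- **[A2]** $K(x)\le\beta x^{-d}e^{-(x+1)\log(x+1)}$ for $x>1$ and some $\beta>0$.

We determine what happens without [A2]. The first result gives the exact condition under which the conclusion of [4] holds.

**Theorem 1.1.** *Assume* [A1].

*(i) The radius $n^{-1/(d+1)}$ is a threshold if and only if $\int_{\mathbb R^d}K(|x|)e^{\theta|x|}dx<\infty$ for some $\theta>0$.*

*(ii) If $\log(1/K(x))\asymp x^\gamma$ as $x\to\infty$, with $0<\gamma<1$, then $\big(n(\log n)^{1/\gamma-1}\big)^{-1/(d+1)}$ is a threshold.*

The second result covers all power laws.

**Theorem 1.2.** *Let $K(x)\asymp\min\{1,x^{-\alpha}\}$ on $(0,\infty)$, with $\alpha>0$. Put $\eta=\alpha-2d$ and, for $\alpha\neq2d$, $\Delta=1/\log_2(2d/\alpha)$. Define $r_n^*$ as follows.*

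| Range | $r_n^*$ |
|---|---|
| $\alpha<d$ | $(\log n/n)^{1/\alpha}$ |
| $\alpha=d$ | $n^{-1/d}$ |
| $d<\alpha<2d$ | $\big[n^{-1}(\log n)^{\Delta}(\log\log n)^{1-\Delta}\big]^{1/d}$ |
| $\alpha=2d$ | $\big[n^{-1}(\log n)^{1/4}\exp\sqrt{\tfrac43\log2\cdot\log n}\,\big]^{1/d}$ |
| $2d<\alpha<2d+1$ | $n^{-2/\alpha}$ |
| $\alpha=2d+1$ | $\big[n^{-2}(\log n)^{-(d+1)/2}\big]^{1/\alpha}$ |
| $\alpha>2d+1$ | $\big[n^{-\eta-1}(\log n)^{(\eta-1)(1-\Delta)}\big]^{1/(d\eta+d+\eta)}$ |

*(i) If $\alpha\notin(2d,2d+1)$, then $r_n^*$ is a threshold.*

*(ii) If $2d<\alpha<2d+1$, the probability of temporal connectivity tends to $0$ when $r_n/r_n^*\to0$ and to $1$ when $r_n/r_n^*\to\infty$. It stays bounded away from $0$ and $1$ when $r_n\asymp r_n^*$.*

A sharp threshold is conjectured in [4] under [A1] and [A2]. Part (ii) shows that this conjecture does not extend to all kernels.

For the third result, let
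$$\nu=n\int_{\mathbb T}K(\|x\|/r_n)\,dx,\qquad \Gamma(\ell)=n^2\ell^d\int_{\|x\|>\ell}K(\|x\|/r_n)\,dx .$$
Up to constants, $\nu$ is the mean degree, and $\Gamma(\ell)$ is the mean number of edges longer than $\ell$ that touch a given cube of side $\ell$. Let $\ell_0$ be the power of two in $[n^{-1/d},2n^{-1/d})$. Define
$$\Theta(\ell_0)=1/\nu,\qquad \Theta(2\ell)=\text{the point of }[\Theta(\ell),2\Theta(\ell)]\text{ closest to }1/\Gamma(\ell),$$
and put $\Theta_n=\Theta(1)$. One may read $\Theta(\ell)$ as the time needed to cross a cube of side $\ell$.

**Theorem 1.3.** *Let $\omega_n=\exp(C_d\sqrt{\log n\log\log n})$, with $C_d$ large enough. For every non-increasing $K$ and every sequence $r_n$:*

*(i) if $\Theta_n\ge\omega_n$, then $\mathcal G_n$ is a.a.s. temporally disconnected;*

*(ii) if $\Theta_n\le1/\omega_n$, then $\mathcal G_n$ is a.a.s. temporally connected.*

Near the threshold for $\alpha=2d$ one has $\Theta_n\asymp1/(nr_n^d)$. By Theorem 1.2, $\omega_n$ therefore cannot be replaced by $\exp(o(\sqrt{\log n}))$. We do not determine leading constants, and we do not decide sharpness outside the range $2d<\alpha<2d+1$.

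The closest work on heavy tails concerns long-range first-passage percolation on $\mathbb Z^d$. Chatterjee and Dey [8] found transitions at $\alpha=d,2d,2d+1$, leaving the exact growth at $2d+1$ open. The lattice torus with $\alpha<d$ is treated in [11]. Our setting differs in that the density of vertices diverges, the time horizon is tied to that density, and all pairs must be connected.

We use several existing ideas. The hierarchy of long edges and the exponent $\Delta$ come from Biskup [3]. Convolution inequalities for the expected volume appear in [8, 13]. Hallatschek and Fisher [10] analyse the corresponding convolution equation and its crossovers. Collecting long edges in thin cylinders at many scales has an analogue in critical last-passage percolation [1, 9]. The role of exponential moments for deterministic epidemics goes back to Mollison [12].

Section 2 translates the problem into first-passage percolation. Section 3 proves disconnectedness, and Section 4 proves connectedness.

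## 2. From temporal graphs to first-passage percolation

We write $r=r_n$, and all estimates are for large $n$. The constants $c,C$ depend only on $d$ and $K$. They never depend on the ratio $\lambda$ introduced below, nor on a constant $B$ that is still to be chosen.

### 2.1. Passage times

Condition on the positions and put $\kappa_{uv}=K(\|u-v\|/r)$. Give the pairs $e$ independent weights. For a vertex set $S$, consider the least weight of a path from $u$ to $v$ within $S$. We denote it by $\widetilde T_S(u,v)$ when the weights are uniform on $[0,1/\kappa_e]$, and by $T_S(u,v)$ when they are exponential with rate $\kappa_e$. We omit $S$ when it is the whole vertex set, and write $\operatorname{diam}=\max_{u,v}T(u,v)$. The weights can be coupled so that $\widetilde T_S\le T_S$.

**Lemma 2.1.** *Let $u\in S$ and let $I\subset[0,1]$ be an interval. The set of vertices reached from $u$ by temporal paths within $S$ with time-stamps in $I$ has the law of $\{v:\widetilde T_S(u,v)\le|I|\}$. So does the set of vertices that reach $u$.*

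*Proof.* Let $e$ be active at the times $\sigma_e+\kappa_e^{-1}\mathbb Z$, with the $\sigma_e$ independent and uniform on $[0,1/\kappa_e]$. On $[0,1]$ this produces $\mathcal G_n$. Explore from $u$, starting at time $\min I$. When a vertex $x$ is first reached, reveal for each unreached $y$ the wait until $xy$ is next active. This pair has not been inspected before, so the wait is uniform on $[0,1/\kappa_{xy}]$ and independent of the past. The exploration is thus Dijkstra's algorithm with these weights. Time reversal gives the last claim. ∎

If all vertices reach $u$ during $[0,1/2]$, and $u$ reaches all vertices during $[1/2,1]$, the graph is temporally connected. Hence
$$\mathbf P\{\mathcal G_n\text{ is temporally disconnected}\}\le2\,\mathbf P\{\max_vT(u,v)>1/2\}.\tag{2.1}$$

The same proof shows that $T_S(u,\cdot)$ has the law of the arrival times when each pair is active at the points of a Poisson process of rate $\kappa_e$. We use this Markovian description whenever we concatenate stages of a journey.

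### 2.2. Rescaling

Temporal connectivity is monotone in $K$, and also in $r$ when $K$ is non-increasing. For Theorem 1.2 we may therefore assume that $K$ is non-increasing and that $r=\lambda r_n^*$ for a constant $\lambda$.

Sections 3.3–3.5, 4.1, 4.2 and 4.4–4.6 use the following units. Let $R$ be the power of two with $20\sqrt d\le Rr<40\sqrt d$, and put
$$N=n/R^d\asymp nr^d,\qquad L=\log N.$$
Multiply lengths by $R$ and times by $N$. The torus now has side $R$, time-stamps lie in $[0,N]$, and $\kappa_{uv}=K(\|u-v\|)/N$. Here we keep the name $K$ for the kernel dilated by the bounded factor $Rr$.

Dyadic cubes of side $1$ are called *cells*. Whenever we use these units, $N/\log n\to\infty$. So a.a.s. every cell holds between $N/2$ and $2N$ vertices, and we condition on positions with this property.

The relation $r=\lambda r_n^*$ now reads as follows. For $d<\alpha<2d$,
$$N/L\asymp\lambda^d(\log n/L)^\Delta.\tag{2.2}$$
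For $\alpha=2d$ we have $\log n\asymp L^2$ and
$$H:=\frac{3(L^2-L\log L)}{4\log2}=\log n+\Big(\frac{3d\log\lambda}{2\log2}+O(1)\Big)L.\tag{2.3}$$
For $\alpha>2d$ we have $L\asymp\log n$. Put
$$\delta=\log_2(\alpha/2d),\qquad t_*=L^{1+1/\delta},\qquad \ell_*=(Nt_*)^{1/\eta},\qquad p=(d+1)/2.$$
Then
$$\frac{N^2}{R^\eta}\asymp\lambda^\alpha\ \ (\eta<1),\qquad \frac{N^2L^p}{R}\asymp\lambda^\alpha\ \ (\eta=1),\qquad \frac{N\ell_*}{t_*R}\asymp\lambda^{d+1+d/\eta}\ \ (\eta>1).\tag{2.4}$$

## 3. Upper bounds: temporal disconnectedness

We prove the following proposition and then, in Section 3.6, Theorem 1.3(i).

**Proposition 3.1.** *Let $r_n^*$ be the radius in Theorem 1.1(i) (for a kernel with an exponential moment), Theorem 1.1(ii) or Theorem 1.2(i). If $\lambda$ is small and $r\le\lambda r_n^*$, a given vertex is a.a.s. not a temporal source.*

*If $2d<\alpha<2d+1$ and $r=\lambda r_n^*$, the probability that it is a temporal source has limit superior less than $1$ and at most $C\lambda^{\alpha d/\eta}$.*

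### 3.1. Light tails

Let $M=\int_{|x|\le D}K(|x|)e^{\theta|x|}dx$. Sum $e^{\theta\cdot\text{length}/r}$ over temporal paths with $m$ edges, none longer than $Dr$. This sum has mean at most $n(nr^dM)^m/m!$. So the probability that some temporal path made of such edges has total length at least $1/4$ is at most
$$n\exp\big(nr^dM-\theta/(4r)\big).$$
If $nr^{d+1}\le\theta/(8M)$, this is at most $ne^{-\theta/(8r)}$. A.a.s. every vertex has another at distance at least $1/4$.

For Theorem 1.1(i), take $D=\infty$. For Theorem 1.1(ii), suppose $K(x)\le e^{-bx^\gamma}$ for large $x$, and take $D=(3\log n/b)^{1/\gamma}$ and $\theta=bD^{\gamma-1}/2$. Then a.a.s. no edge is longer than $Dr$. Also $M\le C$, because $\theta x\le bx^\gamma/2$ for $x\le D$.

### 3.2. The range $\alpha\le d$

Here $\nu\le C\lambda^\alpha\log n$ and $nr^d\le\lambda^d$. Choose $x_0$ with $K\le1/2$ beyond $x_0$. Set aside $\lfloor n^{1/3}\rfloor$ vertices and condition on the positions of the others.

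For small $\lambda$, the set $G$ of points farther than $x_0r$ from all these positions has volume at least $1/2$. Use $1-K\ge e^{-2K}$ and Jensen's inequality on $G$. Each vertex set aside then has, independently, no neighbour among the others with probability at least
$$|G|e^{-2\nu/|G|}\ge n^{-1/4}/2.$$
A.a.s. the vertices set aside span no edge, so $\mathcal G_n$ a.a.s. has an isolated vertex.

### 3.3. A volume inequality

Let $\alpha>d$, and define
$$V(t)=\max_u\sum_v\mathbf P\{\widetilde T(u,v)\le t\},\qquad k(\rho)=\max_u\sum_{v:\|u-v\|>\rho}\kappa_{uv}.$$
By Lemma 2.1, a given vertex is a temporal source with probability at most $V(N)/n$.

Fix $A\ge1$ such that $k(\rho)\le A\min\{1,\rho^{d-\alpha}\}$ and every ball of radius $x\ge1$ holds at most $ANx^d$ vertices. The mean number of paths from $u$ with $m$ edges and weight at most $t$ is at most $(At)^m/m!$. In particular $V(t)\le e^{At}$.

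We use the van den Berg–Kesten inequality [2] in the following form. Let $\Pi_0,\dots,\Pi_m$ be families of paths, let $F_i$ be the distribution function of the least weight in $\Pi_i$, and let $e_1,\dots,e_m$ be pairs. Then
$$\mathbf P\{\exists\,\pi_i\in\Pi_i:\ \pi_0,e_1,\pi_1,\dots,e_m,\pi_m\text{ are edge-disjoint, of total weight}\le t\}\le\prod_{i}\kappa_{e_i}\cdot(F_0*\dots*F_m)(t),\tag{3.1}$$
where $*$ is convolution of functions on $[0,\infty)$. Indeed, giving each of the $2m+1$ pieces its own copy of the weights, one pair at a time, only increases the probability. It remains to use that the weight of $e_i$ has density at most $\kappa_{e_i}$.

**Lemma 3.2.** *If $\rho_m>0$ and $\sum_{1\le m\le6At}\rho_m\le x$, then for every $u$,*
$$\sum_{v:\|u-v\|>x}\mathbf P\{\widetilde T(u,v)\le t\}\le1+\sum_{1\le m\le6At}k(\rho_m)^m\,V^{*(m+1)}(t).$$

*Proof.* Paths with more than $6At$ edges contribute at most $\sum_{m>6At}(At)^m/m!\le1$. On any other path that ends beyond distance $x$, the $m$-th longest edge is longer than $\rho_m$ for some $m$. Cut the path at $m$ such edges and apply (3.1). Then sum over the endpoints of the pieces, from the last to the first. ∎

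Let $\ell:[0,N]\to[1,\infty)$ be continuous, increasing and log-concave, and put $\bar V=4AN\ell^d$. Throughout, $s=t/(m+1)$. By Jensen's inequality,
$$\bar V^{*(m+1)}(t)\le \frac{t^m}{m!}\bar V(s)^{m+1}\le(es)^m\bar V(s)^{m+1}.$$
Consequently the inequality
$$(A\rho_m^{d-\alpha})^m\,\bar V^{*(m+1)}(t)\le4^{-m}\bar V(t)\tag{3.2}$$
holds for the choice
$$\rho_m^{\alpha-d}=16eA^2\,sN\ell(s)^d\big(\ell(s)/\ell(t)\big)^{d/m}.\tag{3.3}$$

**Lemma 3.3.** *Suppose that for every $t\in[L/A,N]$ there are $\rho_m$ satisfying (3.2) with $\sum_{m\le6At}\rho_m\le\ell(t)$. Then $V\le\bar V$ on $[0,N]$.*

*Proof.* The function $V$ is continuous, and $V\le N<\bar V$ on $[0,L/A]$. At a first time $t$ with $V(t)=\bar V(t)$, Lemma 3.2 would give $V(t)\le\bar V(t)/4+1+\bar V(t)/3<\bar V(t)$. ∎

### 3.4. Choosing the function $\ell$

In each case below, $t\in[L/A,N]$, $m\le6At$, and $B$ is a large constant. The radii are given by (3.3) unless stated otherwise.

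**The range $d<\alpha<2d$.** Take $\log\ell(t)=BL\big((1+t/L)^{1/\Delta}-1\big)$. The function $m\mapsto(m+1)\log\ell(t/(m+1))$ is concave, so
$$\ell(s)^{1+1/m}\ell(t)^{-1/m}\le\ell(t/2)^2/\ell(t).$$
Hence $(\rho_m/\ell(t))^{\alpha-d}\le CN^2\ell(t/2)^{2d}/\ell(t)^\alpha$. With $y=t/L\ge1/A$,
$$\log\frac{\ell(t)^\alpha}{\ell(t/2)^{2d}}=\alpha BL\big[(1+y)^{1/\Delta}-(2+y)^{1/\Delta}+2^{1/\Delta}-1\big]\ge cBL,$$
because the bracket vanishes at $0$ and is strictly increasing. Thus $\rho_m\le\ell(t)/N^2$, and Lemma 3.3 applies. By (2.2), $\log V(N)\le C\lambda^{d/\Delta}\log n$, so $V(N)=o(n)$ for small $\lambda$.

**The case $\alpha=2d$.** Put $M=2^{4d+6}$, $t_0=L/(MA)$ and
$$q_B(y)=\frac{y(L+\frac12\log L+B)}{2\log2}+\frac{y^2}{4\log2}.$$
Let $d\log\ell(t)=L+q_B(\log(t/t_0))$ for $t\ge t_0$, continued by its tangent on $[0,t_0]$. Then $\ell\ge1$, and $(\log\ell)''(t)\le-cL/t^2$ for $t\ge t_0$. Therefore, for $t\ge L/A$,
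$$(\bar V*\bar V)(t)\le Ct\,\bar V(t/2)^2/\sqrt L,\qquad \big(\ell(t)/\ell(t/2)\big)^{2d}\ge e^BNt/\sqrt L.$$
These two bounds show that $\rho_1=\ell(t)/2$ satisfies (3.2) for large $B$.

For $m\ge2$ we use (3.3), which gives
$$(\rho_m/\ell(t))^d\le CNt\,(\ell(s)/\ell(t))^{d(1+1/m)}.$$
Note that $q_B'(y)\ge(L+y)/(2\log2)$ and $(1+1/m)\log_2(m+1)\ge2.3$.

- For $2\le m<M$, the right side is at most $CNt(Nt/L)^{-1.15}=o(1)$.
- For $m\ge M$, it is at most $CN^2(\ell(t/M)/\ell(t))^d\le CN^{-2d-1}$.

So Lemma 3.3 applies, and $\log V(N)\le q_B(L-\log L)+O(L)=H+O(L)$. By (2.3), $V(N)=o(n)$ for small $\lambda$.

**The range $0<\eta<1$.** Take $\ell(t)=B(N(1+t))^{1/\eta}$. Since $s\ge c$ and $\alpha-d=d+\eta$,
$$\rho_m\le CB^{d/(d+\eta)}(Nt/m)^{1/\eta}.$$
These sum to at most $\ell(t)$ for large $B$. By Lemma 3.3 and (2.4), $V(N)/n\le C\lambda^{\alpha d/\eta}$.

Now let $\lambda$ be arbitrary. The mean number of edges longer than $\varepsilon R$ is at most $nNk(\varepsilon R)=O_{\lambda,\varepsilon}(1)$. So with probability bounded away from $0$ there are none. Conditioning on this event truncates the kernel, and $V\le\bar V$ still holds.

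Apply Lemma 3.2 at $t=N$, replacing $\rho_m$ by $\varepsilon R$ for $m\le m_0$. Those terms vanish, so
$$V(N)/n\le C\big(m_0\varepsilon+C_\lambda m_0^{1-1/\eta}\big)^d+C_\lambda4^{-m_0}+o(1).$$
This is below $1/2$ if we take $m_0$ large and then $\varepsilon$ small.

**The range $\eta>1$.** Fix $M\ge2$ with $M^\delta\ge2\alpha/d$, and put $t_0=L/(MA)$. Let $g(t)=\varepsilon(t_*/t)^\delta$ for $t\ge t_0$, continued by its tangent on $[0,t_0]$. Take
$$\ell(t)=B\ell_*(1+t/t_*)e^{-g(t)}.$$
Since $g(0)=(1+\delta)\varepsilon(MA)^\delta L$, we have $\ell\ge1$ for small fixed $\varepsilon$. With $\chi=(d+1)/(d+\eta)<1$, (3.3) gives
$$\frac{\rho_m}{\ell(t)}\le\frac{CB^{-\eta/(d+\eta)}}{1+t/t_*}\,(1+s/t_*)^\chi e^{-E_m/(d+\eta)},\tag{3.4}$$
where $E_m=d(1+1/m)g(s)-(d/m+d+\eta)g(t)$.

Convexity of $g$ gives $E_m\ge2dg(t/2)-\alpha g(t)=0$. For $m\ge M$ we have $g(s)\ge M^\delta g(t)$, so $E_m\ge dg(s)/2$. We sum $(1+s/t_*)^\chi e^{-E_m/(d+\eta)}$ over $m$ in three groups.

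- Terms with $m<M$ or $s\ge t_*$ contribute at most $C(1+t/t_*)$, since $\chi<1$.
- Other terms with $s\ge t_0$ contribute at most $C\sum_me^{-c(mt_*/t)^\delta}\le Ct/t_*$.
- Terms with $s<t_0$ contribute at most $CtN^{-c}\le t/t_*$.

So Lemma 3.3 applies for large $B$. By (2.4), $\ell(N)\le R/20$ for small $\lambda$.

Apply Lemma 3.2 once more, at $t=N$, with radii $\rho_m+\ell(N)/m^2$ and $x=3\ell(N)$. By (3.4), $\rho_m/\ell(N)\to0$ for each fixed $m$. By (3.2) and dominated convergence, the mean number of vertices reached beyond distance $x$ is $o(n)$. A temporal source would reach at least $cn$ of them.

### 3.5. The case $\alpha=2d+1$

Here we must also keep track of the directions of the edges. Choose $J$ with $2^J\asymp RL^{-1/3}$. The mean number of edges longer than $2^J$ is at most $CL^{-p+(d+1)/3}=o(1)$, so we may discard such edges.

Extend the vertex set periodically to $\mathbb R^d$. For $0\le j\le J$, let $\widetilde T_j(x,y)$ be the least weight of a self-avoiding path on the torus that uses edges of length at most $2^j$ and whose lift from $x$ ends at $y$. For $z\in\mathbb R^d$, let $F_j(t,z)$ be the supremum of $\mathbf P\{\widetilde T_j(x,y)\le t\}$ over pairs $x,y$ whose cells contain points at distance at least $|z|$. Thus $F_j\le1$, and $F_j$ is radial and non-increasing in $|z|$.

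Cut a path at its edges longer than $2^{j-1}$ and apply (3.1). Bounding sums over vertices by $2N$ times integrals over their cells gives
$$F_j\le\sum_{m\ge0}F_{j-1}*(G_j*F_{j-1})^{*m},\qquad G_j(z)=CN2^{-j\alpha}\mathbf 1_{\{|z|\le C2^j\}}.\tag{3.5}$$
Here $G_j$ is convolved in space only, and the other convolutions are in space and time. Passing to the supremum on the left is legitimate because convolutions of radial non-increasing functions are radial and non-increasing.

Define
$$Z_j(\theta,w)=\int_0^\infty\!\!\int_{\mathbb R^d}F_j(t,z)\,e^{\theta(z_1-wt)}\,dz\,dt.$$
We may replace $e^{\theta z_1}$ by its spherical average $\Psi(\theta|z|)$, where $\Psi(y)\asymp e^y(1+y)^{1-p}$.

Let $w>w'>0$ and $b>0$. On $|z|\le w't+b/\theta$, use $F_j\le1$. The spatial integral of $\Psi(\theta|z|)$ there is at most $C_b\theta^{-d}e^{\theta w't}(1+\theta w't)^{p-1}$. On the complement, use $\Psi(\theta|z|)\le Ce^{-b-\theta w't}\Psi(2\theta|z|)$. Together these give
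$$Z_j(\theta,w)\le C_b\,\theta^{-d-1}w^{p-1}(w-w')^{-p}+Ce^{-b}Z_j(2\theta,w').\tag{3.6}$$

Set $w_j=BN(j+1)^p$ and $\zeta_j=N2^{-j(d+1)}Z_j(2^{-j},w_j)$. Path counting gives $F_0(t,z)\le Ce^{Ct-2|z|}$, so $\zeta_0\le C/B$. Since $w_j-w_{j-1}\ge BN(j+1)^{p-1}$, (3.6) yields
$$\xi_j:=N2^{-j(d+1)}Z_{j-1}(2^{-j},w_j)\le C_b/B+Ce^{-b}\zeta_{j-1}.$$
By (3.5), $\zeta_j\le\sum_{m\ge0}\xi_j(C\xi_j)^m$. Choose a small $\varepsilon>0$, then $b$ large, and then $B$ large. Induction gives $\zeta_j\le\varepsilon$ for all $j\le J$.

By (2.4), $Nw_J\le R/10$ for small $\lambda$. Recall that $F_J$ is non-decreasing in $t$, and note that $\Psi(y)\ge ce^{5y/6}$. With $\theta=2^{-J}$, the mean number of vertices reached beyond distance $R/4$ is therefore at most
$$2N\int_{|z|\ge R/5}F_J(N,z)\,dz\le Cw_J\theta^{-d}e^{\theta Nw_J-\theta R/6}\le CnL^pe^{-cL^{1/3}}=o(n).$$
This completes the proof of Proposition 3.1. ∎

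### 3.6. Proof of Theorem 1.3(i)

We return to the original units. Put
$$h=\lceil\sqrt{\log n\log\log n}\rceil,\qquad m=\lceil\log n\rceil,\qquad E_i=(6m)^{i+1}2^h.$$
Let $E=E_{\lceil(\log_2n)/h\rceil}$ and $W=E^{d+1}$. For large $C_d$ we have $\omega_n\ge10E2^hW$.

If $1/\nu>\Theta_n/(10E)$, then $\nu\to0$ and a given vertex is a.a.s. isolated. Otherwise let $y_i=2^{hi}/\nu$, and let $I$ be the last index with $y_I\le\Theta_n/(10E)$. Then $I\le(\log_2n)/h$ and $y_I\ge W$.

For $i\le I$, let $\rho_i$ be the largest scale with $\Theta(\rho_i)\le y_i$. The recursion gives
$$\Gamma(\rho_i)\le1/y_i,\qquad \rho_{i+1}\ge2^{h-1}\rho_i,\qquad \rho_I\le1/(10E).$$
Put $s_i=y_i/W$.

*Claim.* A.a.s. the following holds for all $i\le I$. Every temporal path with edges of length at most $\rho_i$, and with time-stamps in an interval of length $s_i$, has its endpoints within distance $E_i\rho_i$.

To prove the claim, divide $[0,1]$ into at most $2Wn$ windows of length at most $s_i$. For $i=0$, the mean number of paths with $m$ edges in a given window is at most $nW^{-m}$. This proves the first case.

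For the inductive step, consider chains $a_1b_1,\dots,a_mb_m$ of edges longer than $\rho_i$, all in one window, with $\|b_j-a_{j+1}\|\le E\rho_i$. The vertices are distinct, except that $b_j=a_{j+1}$ is allowed. Since $n\rho_i^d\ge1$, the mean number of chains is at most
$$2Wn^2\big(CE^ds_i\Gamma(\rho_i)\big)^m\le2Wn^2(C/E)^m\le1/n.$$
If there is no chain, then by induction a temporal path has fewer than $m$ edges longer than $\rho_i$ in each window. A path as in case $i+1$ meets at most $2^h+1$ windows. Its endpoints are therefore within
$$(2^h+1)\,m\,(E_i\rho_i+\rho_{i+1})\le E_{i+1}\rho_{i+1}.$$
This proves the claim.

Now $s_I\ge1$. The probability that an edge longer than $\rho_I$ has an endpoint within $E\rho_I$ of a given vertex is at most $CE^d\Gamma(\rho_I)\le C/E$. Hence that vertex a.a.s. reaches nothing beyond distance $E\rho_I\le1/10$. ∎

## 4. Lower bounds: temporal connectivity

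The next proposition and Proposition 3.1 imply Theorems 1.1 and 1.2. Theorem 1.3(ii) is proved in Section 4.7.

**Proposition 4.1.** *Let $r_n^*$ be the radius in Theorem 1.1 or Theorem 1.2(i). If $\lambda$ is large and $r\ge\lambda r_n^*$, then $\mathcal G_n$ is a.a.s. temporally connected. In Theorem 1.1(i), every $\lambda>0$ works if $K$ has no exponential moment.*

*If $2d<\alpha<2d+1$ and $r=\lambda r_n^*$, the probability of temporal connectivity has limit inferior positive and at least $1-C\lambda^{-\alpha}$.*

Except in the last assertion, it suffices by (2.1) to show that a.a.s. $\operatorname{diam}\le N/2$ in rescaled units.

### 4.1. Basic estimates

**Lemma 4.2.**

*(a) Within a cell, the mean time to reach $q\le N/4$ vertices from one vertex is at most $C(1+\log q)$. The mean time to reach all of them is at most $CL$.*

*(b) If $\mathbf ET_S(u,v)\le\tau$, then $\mathbf E\exp(T_S(u,v)/8\tau)\le2$.*

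*(c) Let $10\sqrt d\le\rho\le R$. If $\mathbf ET(u,v)\le\tau$ whenever $\|u-v\|\le\rho$, then a.a.s. $\operatorname{diam}\le C\tau(R/\rho+\log n)$.*

*Proof.* (a) When $i$ of the $N'\in[N/2,2N]$ vertices of the cell have been reached, the next is reached at rate at least $ai(N'-i)/N$.

(b) Restart from $u$ at every multiple of $2\tau$. The attempts are independent, and each succeeds with probability at least $1/2$.

(c) Join two given vertices by $O(R/\rho)$ steps of length at most $\rho$. Concatenating these stages bounds their passage time by a sum of independent variables satisfying (b). Apply the exponential Markov inequality and a union bound. ∎

### 4.2. Light tails

Assume $N=n^{1/(d+1)+o(1)}$. Let $\mu(D)=\int_{D\le|z|\le2D}K(|z|)\,dz$. Suppose that $10\sqrt d\le D\le(\log n)^{O(1)}$ and $\mu(D)\ge N^{-1/2}$.

Fix a finite $\pi/12$-net of directions. For a vertex $x$ and a direction in the net, consider the sector of points at distance between $D$ and $2D$ from $x$ and within angle $\pi/12$ of that direction. By Chernoff's bound, a.a.s. the total rate from every $x$ into each of its sectors is at least $c\mu(D)$.

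Suppose the current vertex is at distance at least $20D$ from the target. First reach $\lceil1/\mu(D)\rceil$ vertices of its cell. Then wait until one of them reaches its sector for the net direction closest to the target. This takes mean time at most $C(1+\log^+(1/\mu(D)))$ and reduces the distance by at least $D/2$.

Once within distance $20D$, move through adjacent cells in mean time $O(1)$ each, and finish with Lemma 4.2(a). Lemma 4.2(c) with $\rho=R/\log n$ now gives, a.a.s.,
$$\operatorname{diam}\le CR\,\frac{1+\log^+(1/\mu(D))}{D}+o(N).\tag{4.1}$$

Recall that $R/N\asymp1/(nr^{d+1})$. Applying (4.1) to the kernel $a\mathbf 1_{[0,1]}$ with $D=10\sqrt d$ proves connectivity at $r=\lambda n^{-1/(d+1)}$ for large $\lambda$. By monotonicity this extends to all larger $r$ and all kernels satisfying [A1]. In the two remaining cases we may thus assume $r=O(n^{-1/(d+1)})$.

If $K$ has no exponential moment, then for every $\varepsilon>0$ there are arbitrarily large $D$ with $\mu(D)\ge e^{-\varepsilon D}$. So the fraction in (4.1) can be made arbitrarily small with a bounded $D$.

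For Theorem 1.1(ii), take $D=cL^{1/\gamma}$. The fraction is then at most $CL^{1-1/\gamma}$, as required.

### 4.3. The range $\alpha\le d$

We use the original units. A.a.s., for every vertex $u$ and every power of two $\rho\in[n^{-1/(4d)},1/4]$, at least $cn\rho^d$ vertices lie at distance in $(\rho,2\rho]$ from $u$. Hence, whenever $|S|\le n^{2/3}$,
$$\sum_{v\notin S}\kappa_{uv}\ge c\sum_\rho n\rho^d(r/\rho)^\alpha\ge c\lambda^\alpha\log n.$$
The time to reach $m=\lceil n^{2/3}\rceil$ vertices is therefore dominated by a sum of independent exponentials with rates $ic\lambda^\alpha\log n$, for $i<m$. This sum has the law of the maximum of $m-1$ exponentials of rate $c\lambda^\alpha\log n$. For large $\lambda$ it exceeds $1/6$ with probability at most $n^{-4}$.

So, outside probability $2n^{-4}$, $u$ reaches $m$ vertices during $[0,1/6]$, and $m$ vertices reach $v$ during $[1/3,1/2]$. All rates are at least $c/n$. Outside probability $e^{-cm^2/n}$, the two sets therefore meet or are joined during $[1/6,1/3]$. A union bound gives $\operatorname{diam}\le1/2$ a.a.s.

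### 4.4. Joining cubes by long edges

Let $\alpha>d$. For a power of two $\ell\in[1,R]$, let $\tau(\ell)$ be the maximum of $\mathbf ET_Q(u,v)$ over dyadic cubes $Q$ of side at most $\ell$ and vertices $u,v\in Q$. Lemma 4.2(a) gives $\tau(1)\le CL$.

**Lemma 4.3.** *Let $\ell,\ell'$ be powers of two.*

*(a) If $h\ge0$ is an integer, $2^{-h}\ell\ge1$ and $2^h\ell\le\ell'\le R$, then*
$$\tau(\ell')\le\max_{0\le i\le h}\big(\tau(2^i\ell)+\tau(2^{-i}\ell)\big)+\frac{C\ell'^{\,\alpha}}{(h+1)N\ell^{2d}}.$$

*(b) Let $1\le\ell_0\le\dots\le\ell_J=R$ be powers of two with $\tau(\ell_0)\le\tau_0$ and $\ell_k^\alpha\le\tau_0N\ell_{k-1}^{2d}$ for $1\le k\le J$. Then a.a.s. $\operatorname{diam}\le C\tau_0(2^J+\log n)$.*

*Proof.* (a) Let $Q_i(u)$ be the dyadic cube of side $2^i\ell$ containing $u$. We may assume $Q_h(u)\ne Q_h(v)$. Consider the pairs $xy$ with $x\in Q_i(u)$ and $y\in Q_{-i}(v)$ for some $0\le i\le h$. There are at least $(h+1)N^2\ell^{2d}/8$ of them, and each has rate at least $c\ell'^{-\alpha}/N$. The lightest one is independent of the weights inside $Q_h(u)$ and $Q_h(v)$. Join its endpoints to $u$ and $v$ within $Q_i(u)$ and $Q_{-i}(v)$.

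(b) Use the same construction with $h=0$. Given the lightest pair, the two inner passage times are independent. By Lemma 4.2(b) and induction,
$$\mathbf E\exp\big(T_Q(u,v)/C\tau_0\big)\le2^{2^{k+1}-1}$$
for cubes $Q$ of side $\ell_k$. Conclude by Markov's inequality and a union bound. ∎

### 4.5. The range $d<\alpha\le2d$

In both applications of Lemma 4.3(b), we take $\ell_k$ to be the largest power of two not exceeding $\min\{R,(\tau_0N\ell_{k-1}^{2d})^{1/\alpha}\}$.

**The range $d<\alpha<2d$.** Take $\ell_0=1$ and $\tau_0=CL$. Until $R$ is reached, $\log\ell_k\ge cL(2d/\alpha)^k$ for $k\ge1$. So we can take $2^J\le C(\log n/L)^\Delta$. Since $\Delta>1$, (2.2) gives $\operatorname{diam}\le C\lambda^{-d}N+o(N)$.

**The case $\alpha=2d$.** Define $y(\ell)\ge0$ by $q_{-B}(y(\ell))=d\log\ell$, with $q$ as in Section 3.4. Then $y$ is a concave function of $\log\ell$, with slope of order $1/L$ as long as $y\le L$. We claim that, for suitable constants $C_1$ and $B$,
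$$\tau(\ell)\le C_1Le^{y(\ell)}\qquad\text{whenever }y(\ell)\le L.\tag{4.2}$$

If $y(\ell)\le2$, then $\ell^{2d}\le N^4$. Five applications of Lemma 4.3(a) with $h=0$ prove (4.2) in this case and fix $C_1$.

Now let $y'=y(\ell')\in(2,L]$ and argue by induction. Let $\ell$ be the largest power of two with $y(\ell)\le y'-\log2-C_2/L$, and put $h=\lfloor\sqrt L\rfloor$. Then $2^{-h}\ell\ge1$ and $2^h\ell<\ell'$. By concavity, for $i\le h$ and $C_2$ large,
$$\tau(2^i\ell)+\tau(2^{-i}\ell)\le2C_1Le^{y(\ell)}\cosh(Ci/L)\le C_1Le^{y'}(1-1/L).$$
Moreover $(\ell'/\ell)^{2d}\le Ce^{-B}N\sqrt L\,e^{y'}$. So the last term in Lemma 4.3(a) is at most $Ce^{-B}e^{y'}$. This proves (4.2) for large $B$.

Put $\tau_0=\varepsilon N/L^2$ and $J=\lceil2\log_2L\rceil$. Fix $\varepsilon$ so small that the bound in Lemma 4.3(b) is at most $N/2$. Let $\ell_0\le R$ be the largest power of two with $C_1Le^{y(\ell_0)}\le\tau_0$.

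Until $R$ is reached, each step increases $d\log\ell_k$ by at least $L-\log L-O(1)$. If $\ell_J<R$, then
$$\log n\ge d\log\ell_J\ge q_{-B}(L-3\log L)+2L\log_2L-O(L)=H-O(L).$$
For large $\lambda$ this contradicts (2.3). So $\ell_J=R$, as required.

### 4.6. The range $\alpha>2d$

We first show that, for every power of two $\ell\le R$,
$$\tau(\ell)\le C(t_*+\ell^\eta/N).\tag{4.3}$$
Put $b=(\log4)/\eta$. Let $\ell_i$ be the smallest power of two that is at least $\max\{1,\ell\exp(1-2^{\delta i}-bi)\}$, and let $J$ be the first index with $\ell_J=1$.

Then $2^{\delta J}\le CL$, so $2^JL\le Ct_*$. Since $2d\,2^\delta=\alpha$, we have $\ell_i^\alpha/\ell_{i+1}^{2d}\le C4^{-i}\ell^\eta$ for $i<J$. Iterating Lemma 4.3(a) with $h=0$ gives
$$\tau(\ell)\le2^J\tau(1)+C\sum_{i<J}2^{-i}\ell^\eta/N,$$
which is (4.3).

Let $T^{[\rho]}$ denote the passage time using only edges of length at most $\rho$. Follow a chain of adjacent dyadic cubes with side in $[\ell_*,2\ell_*)$, joining consecutive cubes by their lightest pair. By (4.3),
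$$\mathbf ET^{[4\sqrt d\,\ell_*]}(u,v)\le Ct_*(1+\|u-v\|/\ell_*).\tag{4.4}$$

**The range $\eta>1$.** By (4.4) and Lemma 4.2(c), a.a.s. $\operatorname{diam}\le Ct_*(R/\ell_*+\log n)$. By (2.4), this is at most $N/2$ for large $\lambda$.

**The range $0<\eta<1$.** Fix a vertex $x_Q$ in each dyadic cube $Q$. Let $\mathcal F_j$ be the maximum of $T_Q(x_Q,v)$ over cubes $Q$ of side $2^{-j}R$ and vertices $v\in Q$.

Travel from $x_Q$ to $v$ through the chosen vertices of the nested cubes containing $v$. By Lemma 4.2(b), the maximum of $k$ passage times with means at most $\tau$ has mean at most $8\tau\log(2k)$. Thus (4.3) and (2.4) give
$$\mathbf E\mathcal F_j\le C\sum_{i=j}^{\log_2R}(i+1)\tau(2^{-i}R)+CL\log n\le C\lambda^{-\alpha}(j+1)2^{-j\eta}N+o(N).$$
Taking $j=0$ in (2.1) gives the bound $1-C\lambda^{-\alpha}$.

For arbitrary $\lambda$, fix $j$ with $\mathbf P\{\mathcal F_j>N/6\}\le1/8$. Apply Lemma 2.1 to the cubes of side $2^{-j}R$, on four intervals of length $N/6$. With probability at least $1/2$, every such cube is internally temporally connected during both $[0,N/3]$ and $[2N/3,N]$.

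Independently, with probability bounded away from $0$, every two of these cubes are joined by an edge with time-stamp in $(N/3,2N/3)$. This is because $n^2R^{-\alpha}\asymp\lambda^\alpha$. Together, the two events imply temporal connectivity.

**The case $\eta=1$.** For $D=\|u-v\|\le R/4$, put $j=\log(D/\ell_*)$ and $g=8p/j$. We claim that there are constants $j_0$ and $B$ such that
$$\mathbf ET^{[1.1gD]}(u,v)\le BDj^{-p}/N\qquad\text{whenever }j\ge j_0-1.\tag{4.5}$$
Fix $j_0$ large. For $j\le j_0$, the claim follows from (4.4) with $B$ large. For $j>j_0$ we use induction on $D$.

Choose coordinates with $u=0$ and $v=De_1$, and write $x=(x_1,x_\perp)$. Consider the pairs $xy$ with
$$0.45D\le x_1\le0.5D,\qquad |x_\perp|\le\sqrt g\,D/10,\qquad |y-x-gDe_1|\le gD/10.$$
Their lengths lie in $[0.9gD,1.1gD]$. Their total rate is at least
$$cN\cdot D^dg^{(d-1)/2}\cdot(gD)^d\cdot(gD)^{-2d-1}=cN/(Dg^{p+1}).$$
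For each such pair, $|x|$ and $|v-y|$ lie in $[0.4D,0.6D]$, and
$$|x|+|v-y|\le x_1+\frac{gD}{90}+D-y_1+\frac{gD}{20}\le D(1-g/2).$$

The inductive paths from $u$ to $x$ and from $y$ to $v$ use edges of length at most $0.66gDj/(j-1)<0.9gD$. So their weights are independent of the choice of the lightest pair $xy$. The mean total weight is at most
$$\frac{BD}{N}(j-1)^{-p}\Big(1-\frac{4p}j\Big)+\frac{CD}{N}j^{-p-1}\le\frac{D}{N}j^{-p}\Big(B-\frac{2pB-C}{j}\Big).$$
This proves (4.5) for large $B$.

Take $\rho=R/\log^2n$, so that $\log(\rho/\ell_*)\ge L/2$. By (4.4) and (4.5), $\mathbf ET(u,v)\le C\rho/(NL^p)$ whenever $\|u-v\|\le\rho$. Lemma 4.2(c) gives $\operatorname{diam}\le CR/(NL^p)$ a.a.s. By (2.4), this is at most $N/2$ for large $\lambda$. The proof of Proposition 4.1 is complete. ∎

### 4.7. Proof of Theorem 1.3(ii)

We use the original units. Note that $\nu\ge1/\Theta_n\ge\omega_n$. Let $\ell_1$ be the smallest power of two with $n\ell_1^d\ge\log^2n$. We condition on the a.a.s. event that every dyadic cube of side $\ell\ge\ell_1$ holds between $n\ell^d/2$ and $2n\ell^d$ vertices.

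Let $\mathcal D(\ell)$ be the maximum of $T(u,v)$ over vertices in equal or touching dyadic cubes of side $\ell$. This function is non-decreasing, and concatenation gives
$$\mathcal D(\ell')\le C(\ell'/\ell)\mathcal D(\ell)\qquad(\ell_1\le\ell\le\ell').\tag{4.6}$$

We need one standard fact. Join each two of $q\le n$ points independently with probability at least $1-n^{-24/q}$. Then the resulting graph has diameter at most $C\log n$ with probability $1-O(n^{-4})$. Indeed, the probability that some set of size $k\le q/2$ has fewer than $k/2$ outside neighbours is at most $\sum_kn^{2k-6k}$.

We claim that for $\ell_1\le\ell\le\ell'$ with $\Gamma(\ell')>0$, with probability $1-O(n^{-3})$,
$$\mathcal D(\ell')\le C\log n\,\Big(\mathcal D(\ell)+\frac{(\ell'/\ell)^d\log^2n}{\Gamma(\ell')}\Big).\tag{4.7}$$
Since $K$ is non-increasing, some power of two $\rho\in[\ell',\sqrt d/2]$ satisfies
$$n^2\ell'^{\,d}\rho^dK(\rho/r)\ge c\,\Gamma(\ell')/\log n.$$
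Let $D$ be the largest power of two not exceeding $\rho/(2\sqrt d)$. If $D\le\ell$, then (4.6) suffices.

Otherwise, split two touching cubes of side $D$ into cubes of side $\ell$. Join two small cubes when some pair between them has weight at most $C(\ell'/\ell)^d\log^2n/\Gamma(\ell')$. The standard fact applies to this graph and bounds $\mathcal D(D)$ by the right side of (4.7). Since $D\ge c\ell'$, (4.6) gives the claim.

Similarly, some $\rho$ satisfies $n\rho^dK(\rho/r)\ge c\nu/\log n$, and the corresponding $D$ is at least $\ell_1$. The same argument with single vertices in place of small cubes gives, a.a.s.,
$$\mathcal D(\ell_1)\le C\log^3n/\nu\le C\Theta(\ell_1)\log^3n.$$

Take $h$ as in Section 3.6, and pass from $\ell$ to $\ell^+=\min\{1,2^h\ell\}$. If $\Theta$ doubles at every intermediate step, then by (4.6) the ratio $\mathcal D/\Theta$ grows by at most a constant factor.

Otherwise let $\ell'\in[\ell,\ell^+)$ be the last scale with $\Theta(2\ell')<2\Theta(\ell')$. Then
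$$1/\Gamma(\ell')<2\Theta(\ell'),\qquad \Theta(\ell^+)\ge\Theta(\ell')\,\ell^+/(2\ell').$$
By (4.6) and (4.7),
$$\frac{\mathcal D(\ell^+)}{\Theta(\ell^+)}\le C\log n\,\Big(\frac{\mathcal D(\ell)}{\Theta(\ell)}+2^{hd}\log^2n\Big).$$
There are at most $1+(\log_2n)/h$ such steps. Hence, a.a.s.,
$$\operatorname{diam}=\mathcal D(1)\le(C\log n)^{4+(\log_2n)/h}\,2^{hd}\,\Theta_n\le1/2$$
when $C_d$ is large. Now apply (2.1). ∎
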